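\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ds}{\mathbf{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\freq}{\mathrm{CntOcc}^{\geq k}}
\newcommand{\score}{\mathrm{sc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Optimal Private Counting of Distinct and $k$-Occurring Items\\ in Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

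\begin{abstract}
We study the error needed to count, under differential privacy (DP), the items that occur at least $k$ times in windows of a stream of length $T$. Ghazi, Kumar, Manurangsi, and Nelson (ITCS 2023) gave bounds that are tight up to factors polynomial in $k$ and $\log T$. We determine the error up to a constant factor. Under event-level pure DP, it is $\Theta(k\log^{1.5}(2W/k))$ for windows of a fixed length $W\geq k$, and $\Theta(k\log^{2.5}(2T/k))$ for arbitrary windows. If at most one item arrives per step and $k$ is polynomially smaller than the square root of the window length, the factor $k$ drops to $\sqrt k$. We also obtain tight bounds for approximate DP and for item-level DP, and answer an open question of Ghazi et al.\ in the negative.

Along the way, we show that the optimal pure-DP error for range queries on $[M]^d$ is $\Theta(\log^{d+1/2}M)$ per query and $\Theta(\log^{d+1}M)$ for all queries at once. For every $d\geq2$, this improves on the tree mechanism.
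\end{abstract}

\section{Introduction}

Counting the distinct items in a dataset, or more generally the items that occur at least $k$ times, is a basic measurement task. In advertising, for instance, these counts give the reach and the frequency of a campaign. The data usually accumulate over time, and an analyst wants the counts for many time windows. Since the items are often people, it is natural to ask that the answers be jointly differentially private.

\begin{definition}[Differential Privacy (DP)~\cite{DMNS06,DKM06}]
An algorithm $\cA$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cA(\ds)\in O]\le e^\eps\Pr[\cA(\ds')\in O]+\delta$ for all neighboring inputs $\ds,\ds'$ and all sets $O$ of outputs. The case $\delta=0$ is called \emph{pure} DP, or $\eps$-DP, and the case $\delta>0$ is called \emph{approximate} DP.
\end{definition}

Bolot et al.~\cite{BFM13} treated windows that start at time $1$, and Ghazi, Kumar, Manurangsi, and Nelson~\cite{GKMN23} treated general windows. The main result of~\cite{GKMN23} is an event-level pure-DP algorithm with error $O(k\log^{1.5}W)$ for windows of length $W$, and one with error $O(k\log^3T)$ for all windows in a stream of length $T$. Their lower bounds are $\Omega(\sqrt k)$ and $\Omega(\sqrt k+\log T)$. They asked whether errors $O(k+\log^{1.5}W)$ and $O(k+\log^3T)$ are possible.

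\subsection{Our Contributions}
We give upper and lower bounds that match up to constant factors. When any number of items may arrive at a time step, they cover every query type and both neighboring notions of~\cite{GKMN23}, for all $k$, $T$, $W\le T/2$, $\eps\le1$, and $\delta$ below a small constant. When at most one item arrives per step, we obtain tight bounds as well, although for event-level DP only when $k$ is polynomially smaller than $\sqrt W$ (or $\sqrt T$). The two settings turn out to differ by a factor of $\sqrt k$ under pure DP. We also determine the optimal error of private range queries in every fixed dimension.

\subsection{Organization}
Section~\ref{sec:setting} defines the problems, and Section~\ref{sec:results} states the results and outlines the proofs. After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:range} develops the algorithms and lower bounds for range queries that the rest of the paper relies on. Sections~\ref{sec:cum}--\ref{sec:time} treat cumulative, fixed-window, and time-window queries. Section~\ref{sec:open} lists open questions.

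\section{Setting}\label{sec:setting}

We follow~\cite{GKMN23}. Write $[m]=\{1,\dots,m\}$. A dataset is a sequence $\ds=(S^1,\dots,S^T)$ of multisets of \emph{items} from $[U]$. The query $\freq$ on a window $[t_1,t_2]$ asks how many items occur at least $k$ times in $S^{t_1}+\dots+S^{t_2}$. For $k=1$ this is the number of distinct items.

\subsection{Utility Definition}
An algorithm has \emph{$(\alpha,\beta)$-utility}, or \emph{error} $\alpha$, if for every dataset and every query, its answer is within $\alpha$ of the truth with probability at least $1-\beta$. It has \emph{simultaneous error} $\alpha$ if for every dataset, with probability at least $3/4$, all answers are within $\alpha$ of the truth. The \emph{optimal error} is the infimum over $(\eps,\delta)$-DP algorithms. We write $F(\ds)$ for the vector of true answers.

\subsection{Cumulative, Time-Window, and Fixed-Window Queries}
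The \emph{time-window} problem asks for all windows, the \emph{cumulative} problem for those with $t_1=1$, and the \emph{fixed-window} problem for those of a given length $W$. The algorithm sees the entire dataset before answering.

\subsection{Neighboring Notions}
Datasets are \emph{event-level} neighbors if they differ in one occurrence of one item. They are \emph{item-level} neighbors if they differ only in occurrences of a single item. Item-level DP implies event-level DP.

\subsection{Singleton vs Bundle Setting}
In the \emph{singleton} setting, each $S^t$ contains at most one occurrence. The \emph{bundle} setting has no such restriction.

\section{Our Contributions}\label{sec:results}

\subsection{Highlights of our results}

Throughout, $0<\eps\le1$, $0\le\delta\le\min\{\eps,\delta_0\}$ for a small constant $\delta_0>0$, $0<\beta\le1/4$, and $T\ge2W$. Logarithms written $\log$ are binary. To each problem we attach three parameters.
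\begin{center}
\begin{tabular}{|l|l|c|c|c|}\hline
Queries & DP notion & $d$ & $M$ & $\kappa$\\\hline
Cumulative & either & $1$ & $T$ & $1$\\
Fixed-window & event-level & $1$ & $W$ & $\min\{k,W\}$\\
Fixed-window & item-level & $1$ & $T$ & $\min\{k,W\}\cdot T/W$\\
Time-window & event-level & $2$ & $T$ & $\min\{k,T\}$\\
Time-window & item-level & $2$ & $T$ & $T$\\\hline
\end{tabular}
\end{center}
With the convention that $\Lambda=\infty$ when $\delta=0$, let
\[
L=\log\frac{2M}{\kappa},\qquad \Lambda=\ln\Big(e+\frac\eps\delta\Big),\qquad
\cE(\lambda)=\frac{L^d}{\eps}\sqrt{\kappa\,\lambda\,\ln(1/\beta)} .
\]

\begin{theorem}[Bundle setting]\label{thm:bundle}
Let $U\ge(2M/\eps)^3$ and $\beta\ge2^{-10L}$. For each problem above, the optimal error in the bundle setting is $\Theta(\cE(\lambda))$, where $\lambda=\min\{\Lambda,\kappa L,\log U\}$ for event-level DP and $\lambda=\min\{\Lambda,\kappa L\}$ for item-level DP.
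\end{theorem}

\begin{theorem}[Singleton setting, event-level DP]\label{thm:single}
Fix $\gamma>0$. Let $U\ge T$, $\beta\ge2^{-10L}$, and $\kappa k/\eps\le M^{1-\gamma}$. For each event-level problem, and for the item-level cumulative problem, the optimal error in the singleton setting is $\Theta_\gamma(\cE(\min\{\Lambda,L\}))$.
\end{theorem}

\begin{theorem}[Singleton setting, item-level DP]\label{thm:item}
Let $\beta$ be constant, $U\ge T\ge2k$, and $\delta\le\eps/T$. Put $A(x)=\sqrt{x\min\{\Lambda,x\}}/\eps$. For $k\le W$, let $\kappa=kT/W$ and $L'=\log\big(2+\frac{W}{kA(\kappa)}\big)$. The optimal item-level errors for fixed-window and time-window queries in the singleton setting are, respectively,
\[
\Theta\Big(\min\Big\{\frac Wk,\ \frac{L'}{\eps}\sqrt{\kappa\min\{\Lambda,\kappa L'\}}\Big\}\Big)
\quad\text{and}\quad
\Theta\Big(\min\Big\{\frac Tk,\ \sqrt{\frac T\eps},\ \Big(\frac{T\Lambda}{\eps^2}\Big)^{1/3}\Big\}\Big).
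\]
\end{theorem}

Table~\ref{tab} lists the main special cases. Taking $k=\lceil\log^{1.5}W\rceil$ or $k=\lceil\log^3T\rceil$ in Theorem~\ref{thm:single} rules out the errors $O(k+\log^{1.5}W)$ and $O(k+\log^3T)$ asked about in~\cite{GKMN23}, even in the singleton setting and with constant $\delta$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|c|c|c|c|}\hline
\multicolumn{3}{|c|}{} & \multicolumn{2}{c|}{Pure DP, from \cite{GKMN23}} & \multicolumn{2}{c|}{Optimal error (this work)}\\\cline{4-7}
\multicolumn{3}{|c|}{} & Upper & Lower & Pure DP & Constant $\delta$\\\hline
Event & Fixed & Bundle & $k\log^{1.5}W$ & $\sqrt k$ & $k\log^{1.5}\frac{2W}k$ & $\sqrt k\log\frac{2W}k$\\
 & & Singleton & $k\log^{1.5}W$ & $\sqrt k$ & $\sqrt k\log^{1.5}W$ & $\sqrt k\log W$\\\cline{2-7}
 & Time & Bundle & $k\log^3T$ & $\sqrt k+\log T$ & $k\log^{2.5}\frac{2T}k$ & $\sqrt k\log^2\frac{2T}k$\\
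 & & Singleton & $k\log^3T$ & $\sqrt k+\log T$ & $\sqrt k\log^{2.5}T$ & $\sqrt k\log^2T$\\\hline
Item & Fixed & Bundle & $\frac{kT}W\log^{1.5}W$ & $\sqrt k+\frac TW$ & $\frac{kT}W\log^{1.5}\frac{2W}k$ & $\sqrt{\frac{kT}W}\log\frac{2W}k$\\\cline{2-7}
 & Time & Bundle & $T\log^{1.5}T$ & $T$ & $T$ & $\sqrt T$\\\hline
\end{tabular}
\caption{Errors up to constant factors, for constant $\eps$ and $\beta$, $k\le W$, and sufficiently large $U$. The singleton rows assume $k\le M^{1/2-\Omega(1)}$.}\label{tab}
\end{table}

In the \emph{$d$-dimensional range query} problem, the input is a multiset of points of $[M]^d$, neighbors differ by one point, and each axis-parallel box asks for the number of points in it.

\begin{theorem}[Range queries]\label{thm:range}
Fix $d\ge1$, and let $M\ge2$ and $\beta\ge M^{-10}$. The optimal error for $d$-dimensional range queries is
\[
\Theta_d\Big(\frac{\log^dM}{\eps}\sqrt{\min\{\Lambda,\log M\}\cdot\ln(1/\beta)}\Big).
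\]
The optimal simultaneous error is given by the same expression with $\log M$ in place of $\ln(1/\beta)$. Here $\delta_0$ may depend on $d$.
\end{theorem}

\subsection{Algorithmic Overview}
Passing to a neighboring dataset changes the vector of answers by a difference of two staircase functions, each with $O(\kappa)$ corners. A Haar transform on tiles of side $M/\kappa$ then gives error $O(\sqrt{\kappa\Lambda}\,L^d/\eps)$ with Gaussian noise.

For pure DP, Laplace noise on the Haar coefficients would replace $\sqrt\Lambda$ by $\sqrt{\kappa L^d}$, which is wasteful when $d\geq 2$. We keep the Gaussian noise and, with tiny probability, add Laplace noise along each direction in which the answers can change. There are $2^{O(\kappa L)}$ such directions, so $\Lambda$ is replaced by $\kappa L$.

Under event-level DP, any one dataset has at most $2UT$ neighbors, which can be far fewer than the number of directions. We exploit this by sampling from an upper envelope of Gaussian densities. A transport inequality bounds the mass of the envelope item by item, and $\Lambda$ is replaced by $\log(UT)$. In the singleton setting at most $T$ items are present, which explains the saving of $\sqrt k$.

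\subsection{Overview of the Lower Bounds}
One event can switch on an item that encodes $\kappa$ separate points of a $d$-dimensional grid. We therefore prove a lower bound for records consisting of $\kappa$ points. We add about $\lambda/\eps$ copies of a random record and design a test that detects them with false positive rate $e^{-\lambda}$, contradicting group privacy.

In the first coordinate, the test walks down a $4$-ary tree and compares soft maxima of the errors over two subtrees. A telescoping argument shows that these differences are typically smaller than $\alpha$ by a factor of $\sqrt{L\ln(1/\beta)}$. In each other coordinate, the test applies a normalized discrete Hilbert transform. This preserves a step function but shrinks bounded noise by a factor of $L$. Clipping at each stage makes the test tolerate the answers that are arbitrarily wrong.

\subsection{Related Work}
The tree mechanism~\cite{DNPR10,CSS11} and its multidimensional versions~\cite{CSS11,XWG11,DNRR15} answer range queries with pure-DP error $O(\log^{1.5d}M)$. Better bounds are known for small datasets~\cite{DNRR15}; we do not restrict the size. Discrepancy gives a lower bound of order $\log^{d-1}M$~\cite{MN12}. For root mean squared error and constant $\delta$, the order $\log^dM$ follows from bounds on factorization norms~\cite{MNT20,ENU20,HUU23}.

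The one-dimensional problem was recently settled by Bairaktari, Dahl, and Larsen~\cite{BDL26} for expected maximum error, and by Harrison and Leeman~\cite{HL26} for expected maximum error and mean squared error, for all $\delta$. These are the closest works to our lower bound. The $4$-ary tree, the comparison of alternate children, and the clipped martingale score combined with group privacy all appear in~\cite{HL26}. What we add is the treatment of $d\ge2$, of $\kappa$ points per record, and of $(\alpha,\beta)$-utility, which allows a fraction of the answers to be arbitrary. Our argument for small datasets uses the fingerprinting method~\cite{BUV18,DSS15,SU16}. Switching on a prepared item by a single event is an idea from~\cite{GKMN23}.

Jain et al.~\cite{JKR23} and Andersson, Jain, and Sivakumar~\cite{AJS26} showed that Gaussian noise pays only $\sqrt k$ for one-dimensional sequences that flip $k$ times. Their bounds already give our approximate-DP upper bound for event-level fixed-window queries when $k\le W^{1-\Omega(1)}$. Two devices that we use were recently applied to worst-case statistical query release: sparse Laplace smoothing, by Zou~\cite{Zou26}, and the envelope of likelihoods, by Fitzsimons~\cite{Fit26}. Both authors apply them to a multiplicative weights process. We apply them to the Gaussian mechanism, and our analysis of the envelope is different. Merging time steps in the singleton setting is from~\cite{JRSS23,GKMN23}.

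\section{Preliminaries}\label{sec:prelim}

We write $x\preceq y$ for the coordinatewise order, and $[t]_a$ for $t$ clipped to $[-a,a]$. Constants may depend on $d$.

\subsection{Tools from Differential Privacy}
\begin{fact}[Group privacy]\label{fact:group}
If $\cA$ is $(\eps,\delta)$-DP and $\ds,\ds'$ are joined by a path of $m$ neighboring steps, then $\Pr[\cA(\ds)\in O]\le e^{m\eps}\Pr[\cA(\ds')\in O]+\delta_m$, where $\delta_m=\delta\frac{e^{m\eps}-1}{e^\eps-1}\le\frac\delta\eps(e^{m\eps}-1)$.
\end{fact}

\begin{fact}\label{fact:trivial}
If some query increases by one at each step of a path of $n\ge1$ neighboring steps, then the optimal error is $\Omega(\min\{n,1/\eps\})$.
\end{fact}
\begin{proof}
Let $m=\min\{n,\max\{1,\lfloor1/(10\eps)\rfloor\}\}$. An error below $m/2$ would imply $3/4\le e^{m\eps}/4+\delta_m$, which is false when $\delta\le\min\{\eps,1/20\}$.
\end{proof}
For $\freq$, this gives $\Omega(\min\{U,1/\eps\})$ in the bundle setting. In the singleton setting it gives $\Omega(1)$, provided that some queried window has length at least $k$.

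\subsection{Tools from Probability and Analysis}
For a standard Gaussian $Z$ and $s,t>0$, we have $\E(sZ-t)_+\le se^{-t^2/(2s^2)}$. By Azuma's inequality, a sum of $n$ martingale differences, each bounded by $a$ in absolute value, is at least $t$ with probability at most $e^{-t^2/(2na^2)}$.

\begin{fact}[{See \cite[Section 8.3]{Ver18}}]\label{fact:vc}
Let $\hat\mu$ be the empirical distribution of $N$ independent samples from a distribution $\mu$ on $\R^D$. Then $\E\sup_H|\hat\mu(H)-\mu(H)|=O(\sqrt{D/N})$, where $H$ ranges over halfspaces. If $\mu$ is supported on $n$ points, then the expected total variation distance between $\hat\mu$ and $\mu$ is at most $\frac12\sqrt{n/N}$.
\end{fact}

\begin{fact}[Hilbert's inequality; see~\cite{MV74}]\label{fact:hilbert}
The matrix with entries $1/(j-i)$ for integers $i\ne j$, and zero diagonal, has operator norm at most $\pi$.
\end{fact}

\begin{fact}\label{fact:wills}
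For a standard Gaussian vector $g$, and finitely many vectors $v_j$ and reals $c_j$,
\[
\ln\E\max_j\exp\big(\ip g{v_j}-\|v_j\|_2^2/2-c_j\big)\le\E\max_j\big(\ip g{v_j}-c_j\big).
\]
\end{fact}
\begin{proof}
The dual form of Talagrand's transport inequality~\cite{Tal96,BG99} states that $\E e^{Qf(g)}\le e^{\E f(g)}$ for Lipschitz $f$, where $Qf(x)=\inf_y\{f(y)+\|x-y\|_2^2/2\}$. For $f(y)=\max_j(\ip y{v_j}-c_j)$, we have $Qf(x)\ge\ip x{v_j}-\|v_j\|_2^2/2-c_j$ for every $j$. (The case $c_j=0$ is due to Vitale~\cite{Vit96}.)
\end{proof}

\subsection{Assumptions on Parameters}
The assumption $\delta\le\eps$ loses nothing. If $\eps<\delta\le\delta_0$, then Theorems~\ref{thm:bundle},~\ref{thm:single}, and~\ref{thm:range} hold with $\eps$ replaced by $\delta$. The lower bounds follow by monotonicity. The upper bounds follow because Gaussian noise of scale $\Delta/\delta$ is $(0,\delta)$-DP at $\ell_2$-sensitivity $\Delta$. We will also use that $\kappa L\ge\log M$ whenever $1\le\kappa\le M$.

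\section{Range Queries}\label{sec:range}

\subsection{Algorithms}

An \emph{encoding} for a query set $\cQ$ is a linear map $R:\R^\cQ\to\R^D$ together with vectors $w_q$ such that $f(q)=\ip{w_q}{Rf}$ for all $f$ and $q$. Put $\omega=\max_q\|w_q\|_2$. Each algorithm below releases a noisy version of $RF(\ds)$ and answers $q$ by its inner product with $w_q$.

\subsubsection{Adding Noise}

\begin{lemma}\label{lem:noise}
Suppose that $F(\ds)-F(\ds')$ lies in a finite set $\cV$ for all neighbors $\ds,\ds'$, and that $\|Rv\|_2\le\Delta$ for all $v\in\cV$. Then there is an $(\eps,\delta)$-DP algorithm with error
\[
O\Big(\frac{\omega\Delta}\eps\sqrt{\min\{\Lambda,\ln(|\cV|/\beta)\}\cdot\ln(1/\beta)}\Big).
\]
\end{lemma}
\begin{proof}
Let $g$ be a standard Gaussian vector. For the bound with $\Lambda$, add $\sigma g$ with $\sigma=3\Delta\sqrt\Lambda/\eps$. The privacy loss is $\mu^2/2+\mu Z$ for some $\mu\le\eps/(3\sqrt\Lambda)$. So the algorithm is $(\eps,\delta')$-DP with $\delta'\le\E(\mu Z-\eps/2)_+\le\eps e^{-\Lambda}\le\delta$. The error bound is the Gaussian tail bound.

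For the other bound, let $p=\beta/(2|\cV|)$, $r=4+2\sqrt{\ln(1/p)}$, and $\sigma=(r+1)\Delta/\eps$. Add the noise
\[
\sigma\Big(g+\sum_{v\in\cV:\,Rv\ne0}\zeta_v\frac{Rv}{\|Rv\|_2}\Big),
\]
where the $\zeta_v$ are independent, standard Laplace with probability $p$, and zero otherwise. With probability at least $1-\beta/2$ all $\zeta_v$ vanish, so the error is as claimed.

We show that this is $\eps$-DP. Fix neighbors whose answers differ by $v$. Adding independent noise is post-processing, so we may keep only $g$ and $\zeta_v$. The component of the noise orthogonal to $Rv$ is then independent of the component along $Rv$. In units of $\sigma$, the latter has density $f=(1-p)\varphi+p\chi$, where $\varphi$ is the Gaussian density and $\chi(t)=\frac12\E e^{-|t-Z|}$. We have $|\chi'|\le\chi$, and $\chi(t)\ge\frac12e^{-|t|-1}$ by Jensen's inequality. For $|t|\le r$ we have $|\varphi'(t)|\le r\varphi(t)$, and for $|t|>r$ we have
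\[
\frac{|\varphi'(t)|}{\chi(t)}\le3|t|e^{|t|-t^2/2}\le3|t|e^{-t^2/4}\le3re^{-r^2/4}\le rp .
\]
Hence $|f'|\le(r+1)f$ everywhere. A shift by at most $\Delta/\sigma$ therefore changes $\ln f$ by at most $\eps$.
\end{proof}

The next lemma is specific to event-level $\freq$. For a vector $x\in\mathbb Z_{\ge0}^T$ of occurrences of one item, let $f_x\in\{0,1\}^\cQ$ indicate the windows in which the item occurs at least $k$ times. If $x_u$ is the vector of item $u$, then $F(\ds)=\sum_uf_{x_u}$.

\begin{lemma}\label{lem:envelope}
Suppose that $\|R(f_x-f_{x'})\|_2\le\Delta\sqrt{\|x-x'\|_1}$ for all $x,x'$. Then there is an event-level $\eps$-DP algorithm with error $O\big(\omega\Delta\sqrt{\ln(U'T/\beta)\ln(1/\beta)}/\eps\big)$, where $U'=U$ in the bundle setting and $U'=2T$ in the singleton setting.
\end{lemma}
\begin{proof}
Rescale so that $\Delta=1$, and define $\sigma\geq1$ by $\eps^2\sigma^2/8=\ln(16U'T/\beta)$. Let $\varphi$ be the standard Gaussian density on $\R^D$, and let $a(\ds)=RF(\ds)/\sigma$. Define
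\[
p_\ds(y)=\max_{\ds'}e^{-\eps\|\ds-\ds'\|_1/2}\,\varphi(y-a(\ds')),\qquad Z_\ds=\int p_\ds ,
\]
where $\ds'$ ranges over the datasets allowed in the setting. This is a finite maximum, since $F$ takes finitely many values. The algorithm samples $y$ from $p_\ds/Z_\ds$ and releases $\sigma y$. For neighboring inputs, the functions $p_\ds$ are pointwise within a factor $e^{\eps/2}$, so the algorithm is $\eps$-DP.

Substituting $y=a(\ds)+g$ and applying Fact~\ref{fact:wills} gives
\[
\ln Z_\ds\le\E\max_{\ds'}\big(\ip g{a(\ds')-a(\ds)}-\eps\|\ds-\ds'\|_1/2\big).
\]
The expression being maximized is a sum over items. In the singleton setting, renaming the items of $\ds'$ that are absent from $\ds$ does not change it. So in both settings we may restrict attention to a fixed set of at most $U'$ items. For each of them, at most $(2T)^r$ vectors are at distance $r$ from $x_u$, and each contributes a Gaussian of standard deviation at most $\sqrt r/\sigma$, minus $\eps r/2$. Bounding each item's maximum by the sum of positive parts,
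\[
\ln Z_\ds\le U'\sum_{r\ge1}(2T)^r\frac{\sqrt r}\sigma e^{-\eps^2\sigma^2r/8}\le U'\sum_{r\ge1}\Big(\frac\beta{4U'}\Big)^r\le\frac\beta2 .
\]
Since $p_\ds(y)\ge\varphi(y-a(\ds))$, the law of $y$ is within total variation distance $1-1/Z_\ds\le\beta/2$ of the standard Gaussian centered at $a(\ds)$. The error bound follows.
\end{proof}

\subsubsection{Encoding Staircases}

Fix $d\in\{1,2\}$ and $1\le\kappa\le M$. A function $f:[M]^d\to\{0,1\}$ is \emph{simple} if $d=1$ and it changes value at most $3\kappa$ times, or if $d=2$ and it is the indicator of an upward closed set with at most $3\kappa$ minimal elements. An antichain in $[M]^2$ is determined by its two projections, so in both cases there are $2^{O(\kappa L)}$ simple functions.

\begin{lemma}\label{lem:haar}
There is an encoding for $[M]^d$ with $\omega^2=O(L^d)$ such that $\|Rf\|_2^2=O(r\kappa L^d)$ whenever $\|f\|_\infty\le1$ and $f$ is a signed sum of $r$ simple functions.
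\end{lemma}
\begin{proof}
By repeating the last row and column, we may assume that $M$ is a power of two. Let $2^\ell$ be the largest power of two not exceeding $M/\kappa$. Cut $[M]^d$ into \emph{tiles} of side $2^\ell$, so that there are $K=O(\kappa)$ tiles along each axis. The vector $Rf$ has two kinds of coordinates.
\begin{enumerate}
\item[(i)] For each tile and each nonconstant tensor Haar function $\chi$ on it, with values in $\{0,\pm1\}$, take the average of $f\chi$ over the support of $\chi$.
\item[(ii)] If $d=1$, take the average of $f$ on each tile. If $d=2$, then for each $j\ge0$ and each dyadic square $Q$ of side $2^{\ell+j}$, take $2^{j/4}$ times the difference between the averages of $f$ on $Q$ and on its parent square. The second average is taken to be $0$ for the top square.
\end{enumerate}
The value $f(q)$ is the average on its tile plus at most $(\ell+1)^d$ signed coordinates of type~(i). For $d=2$, the tile average is a telescoping sum of coordinates of type~(ii) with coefficients $2^{-j/4}$. Thus $\omega^2=O(L^d)$.

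If $\|f\|_\infty\le1$, then coordinates of type~(i) are at most $1$ in absolute value, and those of type~(ii) are at most $2\cdot2^{j/4}$, with $j=0$ when $d=1$. The support of $Rf$ lies in the union of the supports for the $r$ summands. So it suffices to show that a simple function has $O(\kappa L^d)$ nonzero coordinates of type~(i), and $O(K2^{-j})$ of type~(ii) at each level $j$.

For $d=1$ this holds because each change of value affects at most $\ell$ Haar functions. Let $d=2$. A simple function is nonconstant on at most one square of each diagonal of a grid of squares, and hence on at most $2K2^{-j}$ squares of level $j$. This gives the count for type~(ii). In each of the at most $2K$ tiles where it is nonconstant, all but at most two of the minimal elements of the restricted set are minimal in the whole set. A restricted set with $c$ minimal elements is a disjoint union of $c$ rectangles, and a rectangle has at most $(2\ell+1)^2$ nonzero Haar coefficients. So there are at most $(3\kappa+4K)(2\ell+1)^2$ nonzero coordinates of type~(i).
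\end{proof}

\begin{corollary}\label{cor:alg}
Let $\ln(1/\beta)=O(L)$. Suppose that the queries of a $\freq$ problem are indexed by $[M]^d$, and that $F(\ds)-F(\ds')$ is a difference of two simple functions for all neighboring bundle datasets. Then the optimal error is $O(\cE(\min\{\Lambda,\kappa L\}))$. For event-level DP with horizon at most $2M$, it is also $O(\cE(\log(2UM)))$, and $O(\cE(\log(2M)))$ in the singleton setting.
\end{corollary}
\begin{proof}
Use the encoding of Lemma~\ref{lem:haar}, with $\Delta^2=O(\kappa L^d)$. The first bound is Lemma~\ref{lem:noise}, since $\ln|\cV|=O(\kappa L)$. For the others, $f_x-f_{x'}$ is bounded by $1$ and is a signed sum of $2\|x-x'\|_1$ simple functions, so Lemma~\ref{lem:envelope} applies.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:bundle} we have $\log(2UM)=O(\log U)$, and under those of Theorem~\ref{thm:single} we have $\log(2M)=O_\gamma(L)$. So the upper bounds in both theorems will follow once we check the hypothesis of Corollary~\ref{cor:alg}.

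\subsection{Lower Bounds}

\begin{definition}[Dominance Counting]
Let $d,\kappa,h\ge1$ be integers and $B=4^h$. A \emph{record} is a tuple $z=(z_1,\dots,z_\kappa)$ of points of $[B]^d$. For $i\in[\kappa]$ and $q\in[B]\times[2B]^{d-1}$, the query $(i,q)$ asks for the number of input records with $z_i\preceq q$. In the \emph{public list} model, a list of $n$ records is fixed, and the input is a subset of its positions. In the \emph{hidden} model, the input is a multiset of at most $n$ records. Neighbors differ by adding or removing one position or one record.
\end{definition}

\subsubsection{The Test}

Write points as $(x,y)\in[B]\times[B]^{d-1}$ and queries as $(x',y')\in[B]\times[2B]^{d-1}$. Consider the complete $4$-ary tree of intervals of $[B]$, and let $I_0,I_1,I_2,I_3$ be the children of an internal node $I$, from left to right. Given $\alpha>0$ and $b\in[1,h]$, put
\[
s=\frac{\alpha}{\sqrt b\,h^{d-1/2}},\qquad\eta=\frac b{8\alpha},\qquad\tau=\frac{6400\,\alpha}{\sqrt{bh}},\qquad\sigma=\frac{20\cdot5^{d-1}\tau}{h^{d-1}} .
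\]
Then $\sigma=\Theta(s)$ and $s\le\min\{\alpha,\tau,2^{1-d}\sigma\}$. Let $H=\sum_{j\le B}1/j\ge h$. Define
\[
K(y,y')=\prod_{j=1}^{d-1}\frac1{H\cdot(y'_j-y_j)},
\]
with the value $0$ if $y'_j=y_j$ for some $j$. For $d=1$, the tuples $y,y'$ are empty and $K=1$. For fixed $y$, the kernel is nonnegative on $\{y'\succeq y\}$ and has mass at most $2^{d-1}$ there. Its mass on $y+[B]^{d-1}$ is exactly $1$.

For a real array $r$ indexed by $(x',y')$, define
\begin{align*}
\Phi_I(r,y')&=\frac1\eta\ln\Big(\frac1{|I|}\sum_{x'\in I}e^{\eta[r(x',y')]_{2\alpha}}\Big),&
\rho_I(r,y')&=\Phi_{I_2}(r,y')-\Phi_{I_0}(r,y'),\\
Y_{I,y}(r)&=\sum_{y'}K(y,y')\,[\rho_I(r,y')]_{2\tau},&
G_{I,y}(r)&=[Y_{I,y}(r)]_{2\sigma}.
\end{align*}
Let $\ind_z$ be the indicator array of $\{q\succeq z\}$. Call a random array $\xi$ \emph{accurate} if $\Pr[|\xi(q)|>\alpha]\le\min\{1/4,e^{-b}\}$ for every $q$, or if $\Pr[\|\xi\|_\infty>\alpha]\le1/4$.

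\begin{lemma}\label{lem:signal}
Let $0<m\le s$. For a point $z=(x,y)$ and an array $\xi$, let
\[
\psi(z,\xi)=\sum_{I:\,x\in I_1}\big(G_{I,y}(\xi+m\ind_z)-G_{I,y}(\xi)\big).
\]
\begin{enumerate}
\item[(a)] We have $0\le\psi(z,\xi)\le2^{d-1}mh$. If $x\in I_3$, then $G_{I,y}(\xi+m\ind_z)=G_{I,y}(\xi)$.
\item[(b)] If $\xi$ is accurate, and $z$ is uniform and independent of $\xi$, then $\E\psi(z,\xi)\ge0.12\,mh$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x\in I_3$, then no entry with $x'\in I_0\cup I_2$ changes. If $x\in I_1$, then the entries with $x'\in I_0$ do not change, and those with $x'\in I_2$ increase by $m$ exactly when $y'\succeq y$. So $\rho_I(\cdot,y')$ increases by an amount in $[0,m]$ when $y'\succeq y$, and is otherwise unchanged. Hence $G_{I,y}$ increases by an amount $\Gamma_{I,y}\in[0,2^{d-1}m]$, which is the same for all $x\in I_1$. This proves~(a).

For~(b), choose $I$ by picking one of the $h$ internal levels and then a node of that level, both uniformly. Choose $y$ uniformly and independently. Then $\E\psi=\frac h4\E\Gamma_{I,y}$, so it suffices to show that $\E\Gamma_{I,y}\ge0.48m$.

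Let $\nu_{I,y'}$ be the probability that $|\xi(x',y')|>\alpha$ when $x'\in I_2$ is drawn with probability proportional to $e^{\eta[\xi(x',y')]_{2\alpha}}$. Entries with $|\xi|\le\alpha$ are not clipped after the shift, because $m\le\alpha$. By Jensen's inequality, $\Phi_{I_2}(\cdot,y')$ therefore increases by at least $m(1-\nu_{I,y'})$ when $y'\succeq y$. The clipping at $2\tau$ is inactive if $|\rho_I(\xi,y')|\le\tau$, and the clipping at $2\sigma$ is inactive if $|Y_{I,y}(\xi)|\le\sigma$. Since all increments are nonnegative,
\begin{equation}\label{eq:loss}
\frac{\Gamma_{I,y}}m\ge1-\sum_{y'\in y+[B]^{d-1}}K(y,y')\Big(\nu_{I,y'}+\ind\big[|\rho_I(\xi,y')|>\tau\big]\Big)-\ind\big[|Y_{I,y}(\xi)|>\sigma\big].
\end{equation}
The weights $K(y,y')$ in this sum add up to $1$. We bound the three losses in turn.

First, each $x'\in I_2$ is drawn with probability at most $e^{4\eta\alpha}/|I_2|=e^{b/2}/|I_2|$. In the first case of accuracy, $\E_\xi\nu_{I,y'}\le e^{b/2}\min\{1/4,e^{-b}\}\le1/2$. In the second case, $\E_\xi\nu_{I,y'}\le1/4$.

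Second, fix $\xi$ and $y'$. We have $e^{\eta\Phi_{I_0}}+e^{\eta\Phi_{I_2}}=2\cosh(\eta\rho_I/2)\,e^{\eta(\Phi_{I_0}+\Phi_{I_2})/2}$, so the AM--GM inequality gives
\[
\Phi_I-\frac14\sum_{c=0}^3\Phi_{I_c}\ge\frac1{2\eta}\ln\cosh(\eta\rho_I/2).
\]
Multiply by $|I|/B$ and sum over $I$. The left side telescopes to at most $4\alpha$, and so $\E_I\ln\cosh(\eta\rho_I/2)\le b/h$. Now $\eta\tau/2=400\sqrt{b/h}$, and $\ln\cosh t\ge\min\{t,t^2\}/4$ for $t\ge0$. Since $b\le h$, this gives $\ln\cosh(\eta\tau/2)\ge100b/h$. By Markov's inequality, $\Pr_I[|\rho_I|>\tau]\le0.01$.

Third, fix $\xi$ and $I$. By Fact~\ref{fact:hilbert}, $K$ has operator norm at most $(\pi/H)^{d-1}$. Therefore
\[
\E_yY_{I,y}(\xi)^2\le B^{1-d}(\pi/H)^{2(d-1)}(2B)^{d-1}(2\tau)^2\le\sigma^2/100,
\]
and $\Pr_y[|Y_{I,y}|>\sigma]\le0.01$. Substituting the three bounds into~\eqref{eq:loss} completes the proof.
\end{proof}

For a record $z$ with $z_i=(x_i,y_i)$, and a tuple $r=(r_1,\dots,r_\kappa)$ of arrays, define the \emph{score}
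\begin{equation}\label{eq:score}
\score(z,r)=\sum_{i=1}^\kappa\sum_Iu_{i,I}(x_i)\,G_{I,y_i}(r_i),\qquad u_{i,I}(x)=\ind[x\in I_1]-\ind[x\in I_3].
\end{equation}
Write $\ind_z=(\ind_{z_1},\dots,\ind_{z_\kappa})$ and $\Psi(z,\xi)=\sum_i\psi(z_i,\xi_i)$. Lemma~\ref{lem:signal}(a) gives
\begin{equation}\label{eq:split}
\score(z,\xi+m\ind_z)=\score(z,\xi)+\Psi(z,\xi).
\end{equation}
Put $t=\kappa mh/40$. For fixed $r$ and uniform $z$, reveal the $y_i$ and then the base-$4$ digits of the $x_i$. This writes the score as a sum of $\kappa h$ martingale differences bounded by $2\sigma$. Thus
\begin{equation}\label{eq:azuma}
\Pr_z[\score(z,r)\ge t],\ \Pr_z[\score(z,r)\le-t]\ \le\ e^{-\theta},\qquad\theta=\frac{t^2}{8\kappa h\sigma^2}=\Theta\Big(\frac{\kappa hm^2}{s^2}\Big).
\end{equation}

\subsubsection{Public Lists}

\begin{theorem}\label{thm:public}
For every $d$ there is $c_d\in(0,1/3)$ such that the following holds whenever $\delta\le c_d$ and $1\le\lambda\le\min\{\Lambda,c_d\kappa h\}$. There is a list of at most $\kappa B^de^{3\lambda}/(c_d\eps)$ records on which every $(\eps,\delta)$-DP algorithm has error at least
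\[
c_d\,\frac{h^d}\eps\sqrt{\kappa\lambda b},\qquad b=\min\{h,\ln(1/\beta)\}.
\]
For simultaneous error, the same holds with $b=h$. Both statements hold even if inputs are restricted to subsets of size at most $\kappa B^d\lambda/(c_d\eps)$.
\end{theorem}
\begin{proof}
Let $p=2^{1-d}/20$ and $m=\max\{1,\lfloor p\lambda/(16\eps)\rfloor\}$. Then $m\eps\le\lambda$ and $m=\Theta(\lambda/\eps)$. Also $\delta_m\le p/4$. For $m=1$ this holds because $c_d$ is small. Otherwise, by convexity,
\[
\delta_m\le\frac\delta\eps\big(e^{p\lambda/16}-1\big)\le\frac p{16}\cdot\frac\delta\eps\,e^\Lambda\le\frac p4 .
\]
Choose $\alpha$ so that $s=cm\sqrt{\kappa h/\lambda}$, where the constant $c$ is small enough that $e^{-\theta}\le pe^{-\lambda}/8$. Taking $c_d\le c^2$ ensures $m\le s$. We have $\alpha=\Theta(h^d\sqrt{\kappa\lambda b}/\eps)$.

For a large constant $C$, let $N=\lceil C\kappa B^d\rceil$ and $P=N+\lceil C\kappa B^de^{2\lambda}\rceil$. Suppose that every list of $Pm$ records admits a private algorithm with error (or simultaneous error) $\alpha$ on subsets of size at most $Nm$. We derive a contradiction.

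Draw independent uniform records $z^1,\dots,z^P$, form the list with $m$ copies of each, and let $\cA$ be the algorithm for this list. Draw a uniform $N$-subset $O\subseteq[P]$ and a uniform $J\in O$, and let $O'=O\setminus\{J\}$. Identify a subset of $[P]$ with the input consisting of all copies of its records. We compare
\[
X=\score\big(z^J,\cA(O)-F(O')\big)\quad\text{and}\quad X'=\score\big(z^J,\cA(O')-F(O')\big).
\]
The score is a linear function of the vector $\big(u_{i,I}(x_i)\ind[y_i=y]\big)_{i,I,y}$, which has at most $\kappa B^d$ coordinates. So the events in~\eqref{eq:azuma} are halfspaces, and Fact~\ref{fact:vc} applies to all $r$ at once.

Given the list, $O'$, and $\cA(O')$, the index $J$ is uniform on the $P-N+1$ indices outside $O'$. Hence
\[
\Pr[X'\ge t]\le e^{-\theta}+O\Big(\sqrt{\kappa B^d/(P-N+1)}\Big)\le pe^{-\lambda}/4 .
\]
Apply Fact~\ref{fact:group} conditionally on the list, $O$, and $J$. This gives $\Pr[X\ge t]\le p/4+\delta_m\le p/2$.

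On the other hand, let $\xi=\cA(O)-F(O)$. By~\eqref{eq:split}, $X=\score(z^J,\xi)+\Psi(z^J,\xi)$. Given the list and $O$, each $\xi_i$ is accurate, and $J$ is uniform on $O$ and independent of $\xi$. The empirical distribution of $(z_i^j)_{j\in O}$ has expected total variation distance at most $\frac12\sqrt{B^d/N}$ from uniform. So Lemma~\ref{lem:signal} gives $\E\Psi(z^J,\xi)\ge0.1\kappa mh$. Since $\Psi\le2^{d-1}\kappa mh$, it follows that $\Pr[\Psi(z^J,\xi)\ge2t]\ge p$. Finally,
\[
\Pr[\score(z^J,\xi)\le-t]\le e^{-\theta}+O\Big(\sqrt{\kappa B^d/N}\Big)\le p/4 .
\]
Thus $\Pr[X\ge t]\ge3p/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For the upper bound, let $F$ be the array of counts of the boxes $\{x\preceq q\}$. Every range query is a signed sum of at most $2^d$ entries of $F$. A point changes $F$ by the indicator of an orthant, so $|\cV|\le2M^d$. Encode by all tensor Haar coefficients of the whole grid, padded to a power of two and normalized as in Lemma~\ref{lem:haar}. Then $\omega^2,\Delta^2=O(\log^dM)$. Apply Lemma~\ref{lem:noise} with failure probability $2^{-d}\beta$, or $1/(4M^d)$ for simultaneous error.

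For the lower bound, Fact~\ref{fact:trivial} covers bounded $M$. Otherwise, apply Theorem~\ref{thm:public} with $\kappa=1$, with $B$ the largest power of four not exceeding $M/2$, and with $\lambda=\min\{\Lambda,c_dh\}$.
\end{proof}

We next record the parameter choices shared by the three event-level problems. Say that such a problem, with parameters $(d,M,\kappa)$, \emph{simulates dominance counting} if the following holds. Let $\kappa_0\le\kappa$ and $n\le U$. Suppose that $\kappa_0(2B+2)\le M/2$ in the bundle setting, or that $nk(2B+2)\le M/2$ in the singleton setting. Then any algorithm for the problem yields one with the same privacy and utility for dominance counting with parameters $d,\kappa_0,B$, on any public list of length $n$.

\begin{corollary}\label{cor:lb}
If an event-level problem simulates dominance counting, then the lower bounds of Theorems~\ref{thm:bundle} and~\ref{thm:single} hold for it.
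\end{corollary}
\begin{proof}
Fact~\ref{fact:trivial} covers bounded $M$; note that in Theorem~\ref{thm:single}, bounded $M$ forces $k$ and $1/\eps$ to be bounded. So assume that $M$ is large.

In the bundle setting, let $\kappa_0=\min\{\kappa,\lfloor M/20\rfloor\}$, and let $B$ be the largest power of four not exceeding $\max\{4,\sqrt{M/(20\kappa_0)}\}$. Then $\kappa_0=\Theta(\kappa)$, $h=\Theta(L)$, $\kappa_0(2B+2)\le M/2$, and $\kappa_0B^2\le M$. Take $\lambda=\min\{\Lambda,c_d\kappa_0h,\frac16\ln U\}$, which is at least $1$ because $\kappa L\ge\log M$. The list of Theorem~\ref{thm:public} has length at most $M\sqrt U/(c_d\eps)\le U$.

In the singleton setting, let $\kappa_0=\kappa$, let $B$ be the largest power of four not exceeding $M^{\gamma/8}$, and take $\lambda=\min\{\Lambda,c_dh\}$. Then $h=\Theta_\gamma(L)$ and $e^{3\lambda}\le B$. The list has length $n=O(\kappa B^3/\eps)$, so $nk(2B+2)=O(M^{1-\gamma/2})$, which is at most $M/2$.

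In both cases $b=\Theta(\ln(1/\beta))$, and Theorem~\ref{thm:public} gives the claimed bound.
\end{proof}

\subsubsection{Small Datasets}

For Theorem~\ref{thm:item}, the number of records must be comparable to the error. We achieve this by drawing the records from a slightly biased random distribution.

\begin{theorem}\label{thm:hidden}
Let $d=1$, $n\ge1$, and $\delta\le\eps/(\kappa h)$. In the hidden model, the optimal error is
\[
\Omega\Big(\min\Big\{\frac nB,\ \frac h\eps\sqrt{\kappa\min\{\Lambda,\kappa h\}}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
By Fact~\ref{fact:trivial}, we may assume that $\kappa h$ and $n/B$ are larger than any given constant. For a small constant $c$ and a large constant $C$, let
\[
\lambda=\min\Big\{\Lambda,\frac{c^2\kappa h}4\Big\},\quad m_0=\Big\lceil\frac\lambda{4\eps}\Big\rceil,\quad
s=\min\Big\{cm_0\sqrt{\frac{\kappa h}\lambda},\ \frac n{CB}\Big\},\quad m=\min\{m_0,\lfloor s\rfloor\}.
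\]
Then $\lambda\ge\ln(\kappa h)$, $1\le m\le s$, and $m/s\ge c^{-1}\sqrt{\lambda/(\kappa h)}$. Use the test with $b=1$ and $\alpha=s\sqrt h$. It suffices to rule out a private algorithm $\cA$ with error $\alpha$.

Draw independent $p_{i,I}$ uniformly from $[-\frac1{100h},\frac1{100h}]$. Given these, draw $N=\lfloor n/m\rfloor\ge CBs/(2m)$ independent records $z^1,\dots,z^N$. Each coordinate $i$ is generated by an independent walk down the tree, which moves from $I$ to its children with probabilities $\frac14(1,\,1+p_{i,I},\,1,\,1-p_{i,I})$. In~\eqref{eq:score}, use instead the weights
\[
u_{i,I}(x)=\frac{\ind[x\in I_1]}{1+p_{i,I}}-\frac{\ind[x\in I_3]}{1-p_{i,I}} .
\]
This is the derivative of the log-probability of $x$ with respect to $p_{i,I}$. Let $O=[N]$, and define $J,O',X,X',\xi$ as in the proof of Theorem~\ref{thm:public}, again with $m$ copies of each record.

Given $p$, the record $z^J$ is independent of the other records and of $\cA(O')$. The score is then a sum of $\kappa h$ martingale differences bounded by $3\sigma$. So $\Pr[X'\ge t]\le e^{-\lambda}$ if $c$ is small. Since $\delta/\eps\le4e^{-\lambda}$ and $m\eps\le\lambda/4+1$, Fact~\ref{fact:group} gives
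\begin{equation}\label{eq:hid}
\Pr[X\ge t]\le5e^{1-3\lambda/4}.
\end{equation}

On the other hand, Lemma~\ref{lem:signal}(a) gives $X\ge\score(z^J,\xi)+0.99\,\Psi(z^J,\xi)$. Given $p$, the law of each coordinate is within total variation distance $1/400$ of uniform. So Fact~\ref{fact:vc} and Lemma~\ref{lem:signal}(b) give $\E\Psi(z^J,\xi)\ge0.11\kappa mh$. The array $\xi$ depends on $p$ only through the records, and therefore
\[
\E\Big[G_I(\xi_i)\sum_{j=1}^Nu_{i,I}(z^j_i)\ \Big|\ p\Big]=\frac\partial{\partial p_{i,I}}\E[G_I(\xi_i)\mid p].
\]
Averaging over $p_{i,I}$ bounds this by $4\sigma\cdot50h$ in absolute value. There are at most $\kappa B$ pairs $(i,I)$, so $|\E\,\score(z^J,\xi)|\le200\kappa B\sigma h/N\le0.01\kappa mh$ for large $C$. Hence $\E X\ge2t$. Since $X\le3\sigma\kappa h$, we obtain
\[
\Pr[X\ge t]\ge\frac t{3\sigma\kappa h}=\Omega(m/s)=\Omega\big((\kappa h)^{-1/2}\big)=\Omega(e^{-\lambda/2}).
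\]
As $\lambda\ge\ln(\kappa h)$ is large, this contradicts~\eqref{eq:hid}.
\end{proof}

\section{Cumulative Queries}\label{sec:cum}

\subsection{Algorithm}
As a function of $t_2$, the indicator $f_x$ of one item changes value at most once, so it is simple. Corollary~\ref{cor:alg} gives error $O(\cE(\min\{\Lambda,L\}))$, even under item-level DP. Since $\kappa=1$, this is the upper bound in Theorems~\ref{thm:bundle} and~\ref{thm:single}.

\subsection{Lower Bounds}
The event-level problem simulates dominance counting with $d=\kappa_0=1$. Create an item for each position of the list, with $k-1$ occurrences at time $1$. If the position is in the input and holds the point $x$, add one occurrence at time $x$. The window $[1,x']$ then answers the query $x'$, and neighboring inputs give event-level neighbors. In the singleton setting, use the first $n(k-1)$ steps for the initial occurrences, and replace each of the $B$ times by $n$ steps, one for each item. Corollary~\ref{cor:lb} gives the lower bounds, which then also hold for item-level DP.

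\section{Fixed-Window Queries}\label{sec:fixed}

\subsection{Event-Level DP}

\subsubsection{Algorithm}
As in~\cite{GKMN23}, split the windows into groups of $W$ with consecutive starting times, appending empty steps to fill the last group.

\begin{lemma}\label{lem:flips}
Within a group, $f_x$ changes value at most $2\min\{k,W\}$ times.
\end{lemma}
\begin{proof}
All windows of the group contain a common time $t^*$. Count separately the occurrences in the window up to $t^*$ and after $t^*$, and cap each count at $k$. These two numbers determine $f_x$. Each is monotone in the starting time, so each changes at most $k$ times. Also, the group has only $W$ windows.
\end{proof}

Thus Corollary~\ref{cor:alg} applies to each group, whose horizon is less than $2W$. An event affects at most two groups, so we run the groups independently with parameters $(\eps/2,\delta/2)$. This proves the upper bounds in Theorems~\ref{thm:bundle} and~\ref{thm:single}.

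\subsubsection{Lower Bounds}\label{sec:gadget}
The following construction is used in all the remaining reductions. Let $\kappa_0\le k$. A \emph{slot} is one time step in the bundle setting. In the singleton setting it is $n$ consecutive steps, the $u$th of which is reserved for item $u\in[n]$. Starting at time $1$, lay out blocks $D_1,\dots,D_{\kappa_0}$, each with $2B+1$ slots numbered $0,\dots,2B$. Let $D'_i$ be $D_i$ shifted by $W$. The steps between $D_{\kappa_0}$ and $D'_1$ form the \emph{center}. We require $W\ge\kappa_0(2B+2)$ in the bundle setting and $W\ge nk(2B+2)$ in the singleton setting. Then the construction fits in $2W$ steps, and the center has room for $k$ occurrences of every item.

Give an item $k-\kappa_0$ occurrences in the center. For each $i$, give it one occurrence in slot $\ell_i$ of $D_i$ and one in slot $r_i$ of $D'_i$. The window that starts with slot $a$ of $D_i$ and ends with slot $a'$ of $D'_i$ contains the item exactly
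\begin{equation}\label{eq:gadget}
(k-\kappa_0)+(\kappa_0-i)+(i-1)+\ind[\ell_i\ge a]+\ind[r_i\le a']=k-1+\ind[\ell_i\ge a]+\ind[r_i\le a']
\end{equation}
times. This window has length $W$ if $a'=a-1$.

\begin{lemma}\label{lem:fixedsim}
The event-level fixed-window problem simulates dominance counting with $d=1$.
\end{lemma}
\begin{proof}
For each record $(x_1,\dots,x_{\kappa_0})$ of the list, create an item with $\ell_i=x_i$ and $r_i=2B$. If its position is in the input, give it one more occurrence in the center. For the query $(i,x')$, use $a=x'+1$ and $a'=x'$. By~\eqref{eq:gadget}, the extra occurrence raises the answer by one if $x_i\le x'$, and otherwise has no effect. Subtracting the answer for the empty input, which is public, gives the dominance count. Neighboring inputs give event-level neighbors.
\end{proof}

The lower bounds now follow from Corollary~\ref{cor:lb}.

\subsection{Item-Level DP}

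\subsubsection{Algorithms}
There are at most $T/W$ groups. By Lemma~\ref{lem:flips}, $f_x$ changes value at most $(2\min\{k,W\}+1)T/W\le3\kappa$ times over all windows. Pad the sequence of queries to length $T$ by repeating the last one. Corollary~\ref{cor:alg} then gives the upper bound in Theorem~\ref{thm:bundle}, for every $U$.

For Theorem~\ref{thm:item}, answering zero has error at most $W/k$. This suffices if $W\le kA(\kappa)$. Otherwise, merge every $w=\lceil A(\kappa)\rceil$ consecutive steps into one, and run the bundle algorithm with window length $\lfloor W/w\rfloor=\Omega(k)$. Each original window differs from a merged window in $O(w)$ steps, which changes its answer by $O(w)$. The merged instance has parameters $\Theta(\kappa)$ and $\Theta(L')$ in place of $\kappa$ and $L$. The total error is $O\big(w+L'\sqrt{\kappa\min\{\Lambda,\kappa L'\}}/\eps\big)$, and the second term dominates up to a constant.

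\subsubsection{Lower Bounds}

\begin{lemma}\label{lem:itemsim}
Let $n\le U$, and let $\kappa_0,B,W$ be as in Section~\ref{sec:gadget}. An item-level fixed-window algorithm yields an algorithm with the same privacy and utility for dominance counting in the hidden model, with $d=1$, at most $n$ records, and $\kappa'=\kappa_0\lfloor T/(2W)\rfloor$ points per record.
\end{lemma}
\begin{proof}
Assign distinct uniformly random items of $[n]$ to the input records. For neighboring inputs, the assignments can be coupled to differ in one item. Repeat the construction in $\lfloor T/(2W)\rfloor$ disjoint stretches of time, each encoding $\kappa_0$ points of every record. Within a stretch, take $\ell_i=B+1-x_i$ and $r_i=2B$. For the query $(i,x')$, take $a=B+1-x'$ and $a'=a-1$. By~\eqref{eq:gadget}, an item occurs $k$ times in this window exactly when $x_i\le x'$, and fewer times otherwise.
\end{proof}

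For Theorem~\ref{thm:bundle}, Fact~\ref{fact:trivial} lets us assume that $T$ is large. If $W\ge20$, choose $\kappa_0$ and $B$ as in the bundle case of Corollary~\ref{cor:lb} for the event-level problem, and apply Lemma~\ref{lem:itemsim} with $n=U$. If $W<20$, take $B=4$ and $\kappa'=\lfloor T/(4W)\rfloor$. Assign disjoint windows to the $4\kappa'$ queries, and give a record's randomly assigned item $k$ occurrences in each window whose query counts that record. In both cases $\kappa'=\Theta(\kappa)$, $h=\Theta(L)$, and $\kappa'B\le T$. Apply Theorem~\ref{thm:public} with $\lambda=\min\{\Lambda,c_1\kappa'h\}$. Its inputs have size $O(T^2/\eps)\le U$, so our algorithm for the hidden model handles them, however long the list is. This gives the lower bound.

For Theorem~\ref{thm:item}, let $B$ be the largest power of four not exceeding $\max\{4,(W/(kA(\kappa)))^{1/4}\}$, so that $h=\Theta(L')$. Let $\kappa_0=k$ and $n=\lfloor W/(k(2B+2))\rfloor$. If $n=0$, then $W/k=O(1)$ and Fact~\ref{fact:trivial} suffices. Otherwise $\kappa'=\Theta(\kappa)$ and $\kappa'h\le T$, so Lemma~\ref{lem:itemsim} and Theorem~\ref{thm:hidden} give error
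\[
\Omega\Big(\min\Big\{\frac W{kB^2},\ \frac h\eps\sqrt{\kappa\min\{\Lambda,\kappa h\}}\Big\}\Big).
\]
If $B=4$, this is the claimed bound. If $B>4$, the first term is at least $B^2A(\kappa)\geq h^{3/2}A(\kappa)$, so the minimum is the second term, as required.

\section{Time-Window Queries}\label{sec:time}

Index the window $[t_1,t_2]$ by $(T+1-t_1,t_2)\in[T]^2$, and treat windows with $t_1>t_2$ as empty. Moving upward in $[T]^2$ enlarges the window.

\subsection{Event-Level DP}

\subsubsection{Algorithm}

\begin{lemma}
Adding one occurrence changes the answers by a difference of two simple functions.
\end{lemma}
\begin{proof}
Suppose that an occurrence of $u$ is added at time $t$. Let $g_j$ indicate the windows that contain $t$ and had at least $j$ occurrences of $u$ before the addition. The change is $g_{k-1}-g_k$, and each $g_j$ indicates an upward closed set.

Label a window of this set by its number of occurrences of $u$ before time $t$, capped at $j$. If two windows of the set have the same label, then their intersection is also in the set. So distinct minimal windows have distinct labels, and there are at most $j+1$ of them. There are also at most $T$, since they form an antichain. Finally, $\min\{k+1,T\}\le3\kappa$.
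\end{proof}

Corollary~\ref{cor:alg} now gives the upper bounds in Theorems~\ref{thm:bundle} and~\ref{thm:single}.

\subsubsection{Lower Bounds}

\begin{lemma}
The event-level time-window problem simulates dominance counting with $d=2$.
\end{lemma}
\begin{proof}
Use the construction of Section~\ref{sec:gadget} with $W=\lfloor T/2\rfloor$. For a record with $z_i=(x_i,y_i)$, take $\ell_i=x_i$ and $r_i=2B+1-y_i$. For the query $(i,(x',y'))$, take $a=x'+1$ and $a'=2B-y'$. Both indicators in~\eqref{eq:gadget} vanish exactly when $z_i\preceq(x',y')$. This is therefore exactly when an extra occurrence in the center raises the answer. Conclude as in Lemma~\ref{lem:fixedsim}.
\end{proof}

The lower bounds follow from Corollary~\ref{cor:lb}.

\subsection{Item-Level DP}

\subsubsection{Algorithms}
Each $f_x$ indicates an upward closed subset of $[T]^2$, so it is simple for $\kappa=T$. Corollary~\ref{cor:alg} gives the upper bound in Theorem~\ref{thm:bundle}, which is $O(A(T))$ for constant $\beta$.

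For Theorem~\ref{thm:item}, let $w^*=\min\{\sqrt{T/\eps},(T\Lambda/\eps^2)^{1/3}\}\geq1$. This is the solution of $w=A(T/w)$. Answering zero has error at most $T/k$, which suffices if $w^*\ge T$. Otherwise, merging every $\lceil w^*\rceil$ steps and running the bundle algorithm gives error $O(w^*+A(T/w^*))=O(w^*)$.

\subsubsection{Lower Bounds}
Time-window queries include fixed-window queries for every $W$. The fixed-window bound with $W=1$ gives the lower bound in Theorem~\ref{thm:bundle}; for $T=1$, use Fact~\ref{fact:trivial}. For Theorem~\ref{thm:item}, take $W=kw$ with $w=\lfloor\min\{w^*,T/(2k)\}\rfloor\ge1$. The fixed-window bound is $\Omega(\min\{w,A(T/w)\})$, which is $\Omega(w)$ because $w\le w^*$. This completes the proofs of Theorems~\ref{thm:bundle}--\ref{thm:item}.

\section{Conclusions and Open Questions}\label{sec:open}

We determined the optimal error for counting $k$-occurring items in windows, and for range queries, up to constant factors. The algorithms of Lemma~\ref{lem:noise} add noise that does not depend on the data. The noise can be drawn in advance, so these algorithms also work under continual release of a fixed stream. The algorithm of Lemma~\ref{lem:envelope} is offline, and we do not know how to implement it efficiently. It would be interesting to achieve the pure-DP bound of Theorem~\ref{thm:single} online and in polynomial time.

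The main case that we leave open is event-level DP in the singleton setting with $k\ge\sqrt W$. For constant $\eps$ and $\beta$, the fixed-window error there lies between $\Omega(\sqrt{W/k})$~\cite{GKMN23} and $\min\{W/k,\,O(\sqrt k\log^{1.5}W)\}$. The time-window problem has the same gap. We also do not determine the error when $\ln(1/\beta)$ is much larger than $L$.

\end{document}
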